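\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}

\begin{document}

\title[Schatten class Toeplitz operators by counting]{Schatten class Toeplitz operators on large weighted Bergman spaces: a proof by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Arroussi, Park and Pau on Toeplitz operators in $S_p(A^2_\omega)$. All exponents $0<p<\infty$ are treated at once, by estimating the number of eigenvalues above a given level.
\end{abstract}

\maketitle

\section{Introduction}

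Write $\D$ for the unit disk, $H(\D)$ for the holomorphic functions on it, and $dA=dx\,dy/\pi$. To a positive integrable function $\omega$ on $\D$ one associates the Bergman space $A^2_\omega$ of those $f\in H(\D)$ for which
\[
\|f\|^2=\int_\D |f|^2\,\omega\,dA<\infty .
\]
Our weights come from the class $\mathcal W$ of \cite{APP,PP}. Thus $\omega=e^{-2\varphi}$ is radial and decreasing, $\varphi\in C^2(\D)$, and $(\Delta\varphi)^{-1/2}\asymp\tau$, where $\tau$ is a positive radial function such that $\tau(r)$ decreases to $0$ and $\tau'(r)\to0$ as $r\to1^-$. The definition of $\mathcal W$ includes one more regularity condition on $\tau$, which we shall not need. A typical member is $\omega(z)=\exp(-(1-|z|^2)^{-\alpha})$ with $\alpha>0$.

Let $K_z$ be the reproducing kernel of $A^2_\omega$, so that $f(z)=\langle f,K_z\rangle$. A finite positive Borel measure $\mu$ on $\D$ gives rise to the Toeplitz operator
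\[
T_\mu f(z)=\int_\D f\,\overline{K_z}\,\omega\,d\mu .
\]
The question is when $T_\mu$ lies in the Schatten class $S_p$, that is, when it is compact and its singular values satisfy $\|T_\mu\|_p^p=\sum_n s_n^p<\infty$. Luecking \cite{Lue} answered it for the standard weights. For rapidly decreasing weights, Lin and Rochberg \cite{LR2} treated $p\ge1$ and the sufficiency for $p<1$, and Arroussi, Park and Pau \cite{APP} obtained the complete result. To state it, put
\[
D_\delta(a)=\{z:|z-a|<\delta\tau(a)\},\qquad
\widehat\mu_\delta(a)=\frac{\mu(D_\delta(a))}{\tau(a)^2},\qquad
d\lambda_\tau=\frac{dA}{\tau^2}.
\]
Here $0<\delta<m_\tau$, where $m_\tau$ is the constant of \cite{APP}, recalled in Section 2.

\begin{theorem}[Arroussi, Park and Pau]\label{main}
Let $\omega\in\mathcal W$, $0<p<\infty$ and $0<\delta<m_\tau$. A finite positive Borel measure $\mu$ on $\D$ satisfies $T_\mu\in S_p(A^2_\omega)$ exactly when $\widehat\mu_\delta\in L^p(\D,d\lambda_\tau)$, and then
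\[
\|T_\mu\|_p^p\asymp\int_\D\widehat\mu_\delta^{\,p}\,d\lambda_\tau .
\]
\end{theorem}

The proof in \cite{APP} has four parts: necessity and sufficiency, each for $p\ge1$ and for $p<1$. The longest, necessity for $p<1$, follows Semmes \cite{Sem} and Luecking. It splits a lattice into sparse pieces and uses rapidly decaying test functions to make a matrix diagonally dominant. Diagonal dominance is also the method of the recent paper \cite{LLW} on convex domains of finite type. For non-radial weights on the disk, see \cite{ZWH}.

The simplest earlier proof that we know, and the closest to ours, is due to El-Fallah and El Ibbaoui \cite[Section 4]{EE}, who build on \cite{EMMN}. In a more general setting they estimate the trace of $h(T_\mu)$ for convex and for concave $h$, without any off-diagonal decay. Their proof again has four parts. Together these use Jensen's inequality, Rotfel'd's trace inequalities, a lower bound for $|K_z(\zeta)|$ with $\zeta$ near $z$, and a local $S_p$ estimate adapted from \cite{LR2}.

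Our proof uses none of these tools and does not distinguish between values of $p$. We cut $\D$ into cells $Q_j$, each comparable to a disk $D_\delta(a_j)$ (Lemma \ref{cells}), and set
\[
\mu_j=\frac{\mu(Q_j)}{\tau(a_j)^2},\qquad \cM(t,\mu)=\#\{j:\mu_j>t\}.
\]
For a bounded positive operator $T$, let $\cN(t,T)$ be the rank of its spectral projection for $(t,\infty)$. If $T$ is compact, this is the number of eigenvalues larger than $t$. Theorem \ref{main} is obtained by integrating the following two inequalities against $pt^{p-1}\,dt$.

\begin{theorem}\label{count}
Let $\omega\in\mathcal W$ and $0<\delta<m_\tau$. There are positive constants $C_0,C_1,\varepsilon$ such that the following holds for every finite positive Borel measure $\mu$ on $\D$ and every $t>0$.
\begin{enumerate}
\item[(i)] If $\sup_j\mu_j<\infty$, then $T_\mu$ is bounded, $\|T_\mu\|\le C_0\sup_j\mu_j$, and
\[
\cN(C_0t,T_\mu)\le\sum_{k\ge0}\cM(4^kt,\mu).
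\]
\item[(ii)] If $T_\mu$ is bounded, then
\[
\cM(t,\mu)\le C_1\,\cN(\varepsilon t,T_\mu).
\]
\end{enumerate}
\end{theorem}

Part (i) comes from the Schwarz lemma and the min--max principle. Part (ii) comes from part (i) and the computation of one trace.

Both steps draw on known ideas. Bounding singular values on subspaces of functions with prescribed zeros is a classical device, see \cite{Par,LQR}, and the series in (i) is the counterpart of one in the concave trace estimate of \cite{EE}. In (ii) we divide $\mu$ by its average on each cell, a normalization which is the key to the concave lower bound in \cite{EE}. We then locate many large eigenvalues by comparing two traces, in the spirit of Landau \cite{Lan}; compare also \cite[Section 3]{EE}.

In what follows, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend on $\omega$, $\tau$ and $\delta$, and on $p$ where it occurs, but on nothing else.

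Section 2 contains the standard facts that we need, all with proofs. Theorem \ref{count} is proved in Section 3. In Section 4 we deduce Theorem \ref{main}, along with its versions for lattices and for the Berezin transform.

\section{Preliminaries and basic estimates}

As in \cite{APP}, we take $\tau$ to satisfy
\[
\tau(z)\le c_1(1-|z|),\qquad |\tau(z)-\tau(\zeta)|\le c_2|z-\zeta|,\qquad z,\zeta\in\D,
\]
and put $m_\tau=\frac14\min(1,c_1^{-1},c_2^{-1})$. (Near the boundary these inequalities follow from the definition of $\mathcal W$. They hold everywhere once $\tau$ is made constant on a suitable disk $|z|\le r_0$, and passing to a comparable $\tau$ does not affect Theorem \ref{main} for small $\delta$.)

Fix $\delta\in(0,m_\tau)$. The closure of $D_\delta(a)$ lies in $\D$, and
\begin{equation}\label{slow}
\tfrac34\,\tau(a)\le\tau(z)\le\tfrac54\,\tau(a),\qquad z\in D_\delta(a).
\end{equation}
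Consequently
\begin{equation}\label{meet}
\tfrac12\,\tau(a)\le\tau(z)\le2\tau(a)\qquad\text{if } D_\delta(z)\cap D_\delta(a)\ne\emptyset .
\end{equation}
The cells are provided by a form of Oleinik's covering lemma \cite{O}.

\begin{lemma}\label{cells}
There are points $a_j\in\D$ and a Borel partition $\{Q_j\}$ of $\D$ with
\[
D_{\delta/9}(a_j)\subset Q_j\subset D_{\delta/3}(a_j).
\]
Each disk $D_\delta(z)$ meets at most $N=72^2$ of the disks $D_\delta(a_j)$.
\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint disks $D_{\delta/9}(a_j)$. Every $D_{\delta/9}(z)$ meets one of them, and then $z\in D_{\delta/3}(a_j)$ by \eqref{meet}. Put $D_{\delta/9}(a_j)$ in $Q_j$, and assign each remaining point $z$ to the first $j$ with $z\in D_{\delta/3}(a_j)$. If $D_\delta(a_j)$ meets $D_\delta(z)$, then by \eqref{meet} the disk $D_{\delta/9}(a_j)$ has radius at least $\delta\tau(z)/18$ and lies within distance $4\delta\tau(z)$ of $z$. Comparing areas gives the last assertion.
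\end{proof}

\subsection{Pointwise estimates and reproducing kernels}
The next lemma combines the Schwarz lemma with the usual weighted sub-mean value inequality \cite{O,PP}.

\begin{lemma}\label{schwarz}
Suppose that $f\in H(\D)$ vanishes to order at least $q\ge0$ at $a$. Then, with a constant independent of $q$,
\[
|f(z)|^2\omega(z)\lesssim
\left(\frac{3|z-a|}{2\delta\tau(a)}\right)^{2q}\frac1{\tau(a)^2}\int_{D_\delta(a)}|f|^2\omega\,dA,
\qquad z\in D_{\delta/3}(a).
\]
The first factor on the right is at most $4^{-q}$.
\end{lemma}

\begin{proof}
Let $D=D_\delta(a)$ and $R=\delta\tau(a)$. By \eqref{slow}, $0<\Delta\varphi\le4C/R^2$ on $D$. Let $u$ be the harmonic function on $D$ with boundary values $\varphi$. Both $\varphi-u$ and $u-\varphi-C(1-|z-a|^2/R^2)$ are subharmonic and vanish on $\partial D$, so $0\le u-\varphi\le C$. Write $u=\operatorname{Re}h$ with $h$ holomorphic on $D$, and put $g=fe^{-h}$. Then $|g|^2\asymp|f|^2\omega$ on $D$. The sub-mean value inequality gives
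\[
|g(\zeta)|^2\le\frac{9}{R^2}\int_D|g|^2\,dA,\qquad |\zeta-a|\le 2R/3 .
\]
Now apply the maximum principle to $g(\zeta)/(\zeta-a)^q$ on this smaller disk.
\end{proof}

About the kernel we need only its norm. The estimate is well known \cite{BDK,LR1,PP}. We prove it by Laplace's method for the moments of $\omega$, a familiar approach for radial weights (see \cite{KM,SY}).

\begin{lemma}\label{kernel}
We have $\|K_z\|^2\,\omega(z)\gtrsim\tau(z)^{-2}$ for all $z\in\D$.
\end{lemma}

\begin{proof}
Put $r=|z|$ and $\psi(x)=\varphi(e^x)$ for $x<0$. Then $\psi'\ge0$ and $\psi''(x)=e^{2x}\Delta\varphi(e^x)>0$. The monomials are orthogonal, so Bessel's inequality gives
\begin{equation}\label{series}
\|K_z\|^2\ge\sum_{n\ge0}\frac{r^{2n}}{\omega_n},\qquad
\omega_n=\|\zeta^n\|^2=2\int_{-\infty}^0e^{2((n+1)x-\psi(x))}\,dx .
\end{equation}
The term $n=0$ proves the lemma on any compact subset of $\D$, so we may assume that $r$ is close to $1$.

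Let $s=\log r$ and $\ell=\delta\tau(r)/2$. If $|x-s|\le\ell$, then $e^x\in D_\delta(r)$, and so $\psi''(x)\ge2b/\ell^2$ with $b>0$ independent of $r$. Hence $\psi'(x)-\psi'(s)$ is at least $2b/\ell$ for $x\ge s+\ell$ and at most $-2b/\ell$ for $x\le s-\ell$. As $\psi$ is convex, it follows that
\[
\psi(x)\ge\psi(s)+\psi'(s)(x-s)+2b\Big(\frac{|x-s|}{\ell}-1\Big),\qquad x<0 .
\]
For the integers $n$ with $\psi'(s)<n+1\le\psi'(s)+b/\ell$ we therefore have
\[
\omega_n\le2e^{4b}\,r^{2n+2}\,\omega(r)\int_{\mathbb R}e^{-2b|x-s|/\ell}\,dx\lesssim \ell\, r^{2n}\omega(r).
\]
These integers are nonnegative, and there are at least $b/(2\ell)$ of them once $r$ is so close to $1$ that $\ell\le b$. Thus \eqref{series} yields $\|K_z\|^2\omega(z)\gtrsim\ell^{-2}$.
\end{proof}

\subsection{The quadratic form and the counting function}
We call $T_\mu$ bounded if its defining integral gives a bounded operator on $A^2_\omega$.

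\begin{lemma}\label{form}
The operator $T_\mu$ is bounded if and only if the inclusion $I:A^2_\omega\to L^2(\omega\,d\mu)$ is bounded. In that case $T_\mu$ is positive, and
\begin{equation}\label{qf}
\langle T_\mu f,f\rangle=\int_\D|f|^2\omega\,d\mu,\qquad f\in A^2_\omega .
\end{equation}
\end{lemma}

\begin{proof}
If $I$ is bounded, then $I^*If(z)=\langle If,IK_z\rangle=T_\mu f(z)$. So $T_\mu=I^*I$, and \eqref{qf} holds. Conversely, let $T_\mu$ be bounded. If $f$ is a finite linear combination of kernels, then \eqref{qf} holds by the definition of $T_\mu$, whence $\int|f|^2\omega\,d\mu\le\|T_\mu\|\,\|f\|^2$. Such $f$ are dense, and Fatou's lemma extends the inequality to all of $A^2_\omega$.
\end{proof}

We use the min--max principle in the following form. For a bounded positive operator $T$ and $t>0$,
\begin{equation}\label{minmax}
\cN(t,T)=\min\big\{\operatorname{codim}E:\ \langle Tf,f\rangle\le t\|f\|^2\text{ for all }f\in E\big\},
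\end{equation}
where $E$ runs over closed subspaces and the value $\infty$ is allowed. The operator $T$ is compact precisely when $\cN(t,T)<\infty$ for all $t>0$. Since $x^p=\int_0^xpt^{p-1}\,dt$, we have
\begin{equation}\label{layer}
\|T\|_p^p=\int_0^\infty\cN(t,T)\,pt^{p-1}\,dt,\qquad
\sum_j\mu_j^p=\int_0^\infty\cM(t,\mu)\,pt^{p-1}\,dt,
\end{equation}
and $T\in S_p$ if and only if the first integral is finite.

\section{Proof of Theorem \ref{count}}

\subsection{The upper estimate}
Suppose that $f\in A^2_\omega$ vanishes to order at least $q_j\ge0$ at $a_j$, for every $j$. By Lemmas \ref{schwarz} and \ref{cells},
\begin{equation}\label{key}
\int_\D|f|^2\omega\,d\mu
\le C\sum_j4^{-q_j}\mu_j\int_{D_\delta(a_j)}|f|^2\omega\,dA
\le C_0\,\sup_j\big(4^{-q_j}\mu_j\big)\,\|f\|^2 .
\end{equation}
Taking all $q_j=0$ and using Lemma \ref{form}, we see that $T_\mu$ is bounded, with $\|T_\mu\|\le C_0\sup_j\mu_j$.

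Next take $q_j=\#\{k\ge0:\mu_j>4^kt\}$, so that $4^{-q_j}\mu_j\le t$. The functions with these zeros form a closed subspace of codimension at most
\[
\sum_jq_j=\sum_{k\ge0}\cM(4^kt,\mu),
\]
on which $\langle T_\mu f,f\rangle\le C_0t\|f\|^2$ by \eqref{key}. In view of \eqref{minmax}, this proves (i).

Integrating (i) by means of \eqref{layer}, we find that $T_\mu\in S_p$ whenever $\{\mu_j\}\in\ell^p$, and
\begin{equation}\label{upper}
\|T_\mu\|_p^p\le\frac{C_0^p}{1-4^{-p}}\sum_j\mu_j^p,\qquad 0<p<\infty .
\end{equation}

\subsection{The lower estimate}
Let $J$ be any finite set of indices $j$ with $\mu_j>t$, and put
\[
\nu=\sum_{j\in J}\frac{1}{\mu_j}\,\mu|_{Q_j}.
\]
Then $t\nu\le\mu$, and the averages $\nu_j=\nu(Q_j)/\tau(a_j)^2$ equal $1$ for $j\in J$ and $0$ otherwise. Apply (i), and \eqref{upper} with $p=1/2$, to $\nu$. They show that $T_\nu$ is compact and that its eigenvalues $s_n$ satisfy
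\[
0\le s_n\le C_0,\qquad \sum_n\sqrt{s_n}\le2\sqrt{C_0}\,|J| .
\]
On the other hand, let $\{e_n\}$ be an orthonormal basis of eigenvectors of $T_\nu$. By \eqref{qf}, Parseval's identity, Lemma \ref{kernel} and \eqref{slow}, there is a constant $c_0>0$ with
\[
\sum_ns_n=\int_\D\sum_n|e_n|^2\,\omega\,d\nu=\int_\D\|K_z\|^2\omega(z)\,d\nu(z)\ge c_0|J| .
\]
Separating the eigenvalues larger than $\varepsilon$ from the others, for which $s_n\le\sqrt{\varepsilon s_n}$, we get
\[
c_0|J|\le C_0\,\cN(\varepsilon,T_\nu)+2\sqrt{C_0\varepsilon}\,|J| .
\]
Choose $\varepsilon=c_0^2/(16C_0)$, so that the last term is $c_0|J|/2$, and let $C_1=2C_0/c_0$. Then
\[
|J|\le C_1\,\cN(\varepsilon,T_\nu)\le C_1\,\cN(\varepsilon t,T_\mu),
\]
where the second inequality follows from $tT_\nu\le T_\mu$ and \eqref{minmax}. Taking the supremum over $J$ proves (ii). \qed

\section{Membership in Schatten classes}

It remains to pass from the numbers $\mu_j$ to the function $\widehat\mu_\delta$, which is routine.

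\begin{lemma}\label{discrete}
For $0<p<\infty$ we have $\int_\D\widehat\mu_\delta^{\,p}\,d\lambda_\tau\asymp\sum_j\mu_j^p$.
\end{lemma}

\begin{proof}
If $z,\zeta\in Q_j$, then $|z-\zeta|<\frac23\delta\tau(a_j)<\delta\tau(z)$ by \eqref{slow}. Hence $Q_j\subset D_\delta(z)$ and $\mu_j\lesssim\widehat\mu_\delta(z)$ for $z\in Q_j$. Since $\lambda_\tau(Q_j)\asymp1$, the sum is at most a constant times the integral.

Conversely, $D_\delta(z)$ meets at most $N$ cells, so by \eqref{meet}
\[
\widehat\mu_\delta(z)^p\lesssim\sum_{j:\ Q_j\cap D_\delta(z)\ne\emptyset}\mu_j^p .
\]
A given $j$ occurs here only if $|z-a_j|<3\delta\tau(a_j)$ and $\tau(z)\ge\tau(a_j)/2$. These $z$ form a set of $\lambda_\tau$-measure at most $36\delta^2$, and integration gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\widehat\mu_\delta\in L^p(\D,d\lambda_\tau)$, then Lemma \ref{discrete} and \eqref{upper} show that $T_\mu\in S_p$, with $\|T_\mu\|_p^p\lesssim\int\widehat\mu_\delta^{\,p}\,d\lambda_\tau$. If $T_\mu\in S_p$, then Lemma \ref{discrete}, \eqref{layer} and Theorem \ref{count}(ii) give
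\[
\int_\D\widehat\mu_\delta^{\,p}\,d\lambda_\tau\asymp\sum_j\mu_j^p
\le C_1\int_0^\infty\cN(\varepsilon t,T_\mu)\,pt^{p-1}\,dt
=C_1\varepsilon^{-p}\,\|T_\mu\|_p^p .\qedhere
\]
\end{proof}

Two more equivalent conditions are listed in \cite{APP}, and we derive them for completeness. The first concerns $(\delta,\tau)$-lattices $\{z_n\}$. Of these we use only that the disks $D_\delta(z_n)$ cover $\D$ and that none contains the center of another. The second concerns the Berezin transform
\[
B_\omega\mu(a)=\int_\D|k_a|^2\omega\,d\mu,\qquad k_a=K_a/\|K_a\| .
\]

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, let $\{z_n\}$ be a $(\delta,\tau)$-lattice.
\begin{enumerate}
\item[(a)] $T_\mu\in S_p$ if and only if $\{\widehat\mu_\delta(z_n)\}\in\ell^p$.
\item[(b)] For $p\ge1$, $T_\mu\in S_p$ if and only if $B_\omega\mu\in L^p(\D,d\lambda_\tau)$.
\end{enumerate}
\end{corollary}

\begin{proof}
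(a) The disks $D_{\delta/9}(z_n)$ are disjoint, so the area argument of Lemma \ref{cells} applies to $\{z_n\}$ too. Thus each cell meets at most $N$ of the disks $D_\delta(z_n)$, and each of these disks meets at most $N$ cells. Both families cover $\D$, so \eqref{meet} gives $\sum_n\widehat\mu_\delta(z_n)^p\asymp\sum_j\mu_j^p$. Now use Lemma \ref{discrete} and Theorem \ref{main}.

(b) Let $T_\mu\in S_p$ have eigenvalues $s_n$ and an orthonormal basis of eigenvectors $e_n$. Then $B_\omega\mu(z)$ is the mean of the $s_n$ with weights $|e_n(z)|^2/\|K_z\|^2$. By convexity and Lemma \ref{kernel},
\[
\int_\D(B_\omega\mu)^p\,d\lambda_\tau
\le\sum_ns_n^p\int_\D\frac{|e_n(z)|^2}{\|K_z\|^2}\,d\lambda_\tau(z)\lesssim\sum_ns_n^p .
\]
For the converse, let $z\in D_{\delta/3}(a)$ and $f=K_z-\langle K_z,k_a\rangle k_a$. Then $f(a)=0$ and $f(z)=\|f\|^2=\|K_z\|^2-|k_a(z)|^2$. Lemma \ref{schwarz} with $q=1$ gives
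\[
\big(\|K_z\|^2-|k_a(z)|^2\big)\,\omega(z)\lesssim|z-a|^2\,\tau(a)^{-4}.
\]
By Lemma \ref{kernel}, there is therefore an $\eta\in(0,\delta/3)$, independent of $a$, such that $|k_a|^2\omega\gtrsim\tau(a)^{-2}$ on $D_\eta(a)$. Hence $\widehat\mu_\eta\lesssim B_\omega\mu$, and Theorem \ref{main} applies with $\eta$ in place of $\delta$.
\end{proof}

\begin{rk}
Theorem \ref{count} also contains the criteria for boundedness and compactness: $\|T_\mu\|\asymp\sup_j\mu_j$, and $T_\mu$ is compact if and only if $\mu_j\to0$. The series in part (i) cannot be replaced by a multiple of one term. Indeed, if $\mu$ is area measure on a single cell, then $\cM(t,\mu)\le1$ for all $t$, while $T_\mu$ has infinite rank.
\end{rk}

\end{document}
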